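\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{subproblem}[theorem]{Subproblem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\tilde{O}}
\newcommand{\OOO}{O^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\out}{\operatorname{out}}
\def\Patrascu{P\u atra\c scu}
\def\Matousek{Matou\v{s}ek}

\title{Dynamic Geometric Connectivity: Closing the Quadratic Gap,\\
and $n^{2/3}$ Update Time with Constant Query Time in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two new fully dynamic connectivity data structures for geometric intersection graphs. The first handles arbitrary line segments and constant-size polygons in the plane. It has \emph{constant} query time and amortized update time near $n^{2/3}$, and it maintains the number of connected components. For segments, the previous update times were near $n^{20/21}$ with constant query time (Chan and Huang, SoCG'24) and near $n^{9/10}$ with polynomial query time (Chan, \Patrascu, and Roditty, FOCS'08). Even for axis-aligned segments, the best bound with constant query time was near $n^{4/5}$.

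The second handles semialgebraic objects described by $d$ real parameters, in any fixed dimension. It lowers Chan, \Patrascu, and Roditty's update time from near $n^{1-1/(d(2d+1))}$ to near $n^{1-1/(2d+1)}$, at the same query time. This closes the quadratic gap between dynamic connectivity and range searching that they pointed out, and that they could close only for offline updates.
\end{abstract}

\section{Introduction}

The \emph{dynamic geometric connectivity} problem, introduced by Chan~\cite{Chan06}, is the following:
\begin{quote}
Store a changing set of $n$ geometric objects so that one can quickly tell whether two given objects lie in the same connected component of the intersection graph.
\end{quote}
Connectivity under edge updates takes polylogarithmic time~\cite{HLT01}, but this is of little direct use, since one new object may bring a linear number of new edges.

\paragraph{Previous work by Chan, \Patrascu, and Roditty.}
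Chan~\cite{Chan06} achieved sublinear update time for axis-aligned boxes. Chan, \Patrascu, and Roditty~\cite{CPR11} improved it to $\OO(n^{2/3})$,\footnote{We write $\OO$ to suppress factors polylogarithmic in $n$, and $\OOO$ to suppress a factor $n^\eps$, where $\eps>0$ is any fixed constant.} with $\OO(n^{1/3})$ query time, and extended the method to general objects. If intersection searching takes $\OOO(n^{1-1/d})$ time after near-linear preprocessing, their update time is $\OOO(n^{1-1/(d(2d+1))})$ and their query time is $\OOO(n^{1/(2d+1)})$.

Range searching thus saves $1/d$ in the exponent, while dynamic connectivity saves only $\Theta(1/d^2)$. Chan, \Patrascu, and Roditty drew attention to this \emph{quadratic gap}. They obtained a saving of $\Theta(1/d)$ when all updates are known in advance, using fast rectangular matrix multiplication. To our knowledge the online case has remained open.

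\paragraph{Previous work by Afshani, Chan, and Huang.}
In the plane one can ask for more: constant query time, and \emph{global} queries such as the number of components. (For boxes in $\R^3$, truly sublinear time for global queries would refute the Strong Exponential-Time Hypothesis~\cite{AW14,Chan06}.) Afshani and Chan~\cite{AC09} achieved this for axis-aligned rectangles with $\OO(n^{10/11})$ update time. Chan and Huang~\cite{CH24} obtained update time $\OO(n^{4/5})$ for axis-aligned segments, $\OOO(n^{7/8})$ for disks, and $\OOO(n^{20/21})$ for arbitrary segments.

\paragraph{Other related work.}
Faster structures are known for disks and squares of comparable sizes, and for disks under insertions only or deletions only~\cite{BKK24,HNRS24,BHR26}. Agarwal and van Kreveld~\cite{AK96} studied how to report the components hit by a query segment.

\paragraph{New results.}
Table~\ref{tab} compares our bounds with the earlier ones.

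For arbitrary segments and constant-size polygons in the plane, we obtain $O(1)$ query time and $\OOO(n^{2/3})$ amortized update time, and we maintain the number of components (Theorem~\ref{thm:plane}). Up to the factor $n^\eps$, this update time was previously available only for axis-aligned objects, with $\OO(n^{1/3})$ query time and without global queries. The structure is randomized, but its answers are always correct.

For general objects, we close the quadratic gap online and without matrix multiplication (Theorem~\ref{thm:general}). The update time becomes $\OOO(n^{1-1/(2d+1)})$ and the query time is unchanged. An insertion must at least determine whether the new object meets any old one, and the best known bounds for that task also have the form $n^{1-\Theta(1/d)}$.

We do not prove matching lower bounds, and both structures use superlinear space.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
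\begin{tabular}{|l|ll|l|}
\hline
Objects & Query time & Update time (amortized) & Ref.\\
\hline
Axis-aligned boxes in $\R^k$ & $\OO(n^{1/3})$ & $\OO(n^{2/3})$ & \cite{CPR11}\\
Segments or polygons in $\R^2$ & $\OOO(n^{1/5})$ & $\OOO(n^{9/10})$ & \cite{CPR11}\\
Balls in $\R^k$ & $\OOO(n^{1/(2k+3)})$ & $\OOO(n^{1-1/((k+1)(2k+3))})$ & \cite{CPR11}\\
Simplices in $\R^k$ & $n^{1/\Theta(k^2)}$ & $n^{1-1/\Theta(k^4)}$ & \cite{CPR11,CH24}\\
\hline
Axis-aligned rectangles in $\R^2$ & $O(1)$ & $\OO(n^{10/11})$ & \cite{AC09}\\
Axis-aligned segments in $\R^2$ & $O(1)$ & $\OO(n^{4/5})$ & \cite{CH24}\\
Segments in $\R^2$ & $O(1)$ & $\OOO(n^{20/21})$ & \cite{CH24}\\
\hline
Segments or polygons in $\R^2$ & $O(1)$ & $\OOO(n^{2/3})$ & new\\
Balls in $\R^k$ & $\OOO(n^{1/(2k+3)})$ & $\OOO(n^{1-1/(2k+3)})$ & new\\
Simplices in $\R^k$ & $n^{1/\Theta(k^2)}$ & $n^{1-1/\Theta(k^2)}$ & new\\
\hline
\end{tabular}
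\caption{Earlier and new bounds. Polygons have $O(1)$ vertices.}
\label{tab}
\end{table}

\paragraph{Techniques and new ideas.}
Like the earlier methods, ours divides the updates into phases and treats small and big components differently (Section~\ref{sec:recap}). The earlier methods process all small components again in every phase. This seems necessary, because one insertion can absorb $\Omega(n)$ small components and one deletion can release them all.

Our first idea is to \emph{keep} a small component after it has been absorbed. We show that the resulting family of sets changes very slowly: if ``small'' means at most $\Delta$ objects, each update adds sets of total size $O(\Delta)$, amortized (Section~\ref{sec:keep}). We can therefore afford superlinear preprocessing on this family, and $\Delta$ can be much larger than the length of a phase. This is what closes the quadratic gap (Section~\ref{sec:general}).

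Our second idea gives constant query time in the plane. We compute a linear order of a family of disjoint curves in which the curves met by any query form $\OOO(n^{2/3})$ intervals, and we find these intervals in the same time (Section~\ref{sec:key}). The existence of such an order follows from the combinatorial lemmas of~\cite{AC09,CH24} and Chazelle and Welzl's theorem on spanning paths~\cite{CW89}. The difficulty is algorithmic: we must certify that a query meets \emph{every} curve in an interval without examining them all. We borrow from Afshani and Chan's proof the cyclic ordering of sub-curves that run between two segments, and we show how to choose a few such segments that work for all queries at once. Section~\ref{sec:plane} assembles the planar structure.

\section{Recap of Chan, \Patrascu, and Roditty's Method}
\label{sec:recap}

We first describe the framework of~\cite{Chan06,CPR11} in the form that we need. We work on the real RAM. We rebuild everything after each \emph{epoch} of $n/2$ updates, so $n$ may be treated as fixed. An object that is deleted and inserted again counts as new. The \emph{weight} of a set of objects is its cardinality.

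\paragraph{Range searching.}
We consider classes of objects with one or both of the following properties, for a constant $d\ge2$.
\begin{description}
\item[(R1)] Given $N$ objects, we can build \emph{canonical subsets} in $\OOO(N)$ time, with each object in $\OOO(1)$ of them. The objects meeting a query object can then be returned as a union of $\OOO(N^{1-1/d})$ canonical subsets, in that much time.
\item[(R2)] Given $N$ objects and $r\ge1$, we can build $\OOO(r^d)$ canonical subsets in $\OOO(Nr^d)$ time. The objects meeting a query object can then be returned as a union of $\OOO(1)$ canonical subsets and $\OOO(1+N/r)$ single objects, in $\OOO(1+N/r)$ time.
\end{description}
Both hold, with expected preprocessing times, for semialgebraic objects of constant complexity that are described by $d$ real parameters. Property (R1) is given by partition trees~\cite{AMS13,MP15}. For (R2), take the point-enclosure tree of Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ21} in the parameter space of the query, and stop the recursion at nodes crossed by at most $N/r$ sets. Balls in $\R^k$ have $d=k+1$, and simplices have $d=O(k^2)$.

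Suppose that objects are only deleted from an (R1) structure, and that we keep the number of surviving objects in each canonical subset. To know at all times whether a fixed query meets a surviving object, we store its list of canonical subsets and a \emph{cursor} at the first nonempty one. Cursors only move forward, so their movement is paid for when the list is computed. Apart from this, refreshing a cursor takes $O(1)$ time.

\paragraph{Phases.}
A \emph{phase} consists of $q$ updates, where $q=O(n^{1/d})$. Objects inserted during the phase are called \emph{recent} and form a set $Q$. The other objects form a set $S$, which only shrinks during the phase. When the phase ends, $Q$ is moved into $S$.

We use the deterministic structure of Holm, de Lichtenberg, and Thorup~\cite{HLT01} for graphs. It supports edge updates in $\OO(1)$ amortized time. Using its Euler-tour trees, we can find an identifier of the component of a vertex and the number of marked vertices in it in $\OO(1)$ time, and list these vertices in $\OO(1)$ time each.

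The next lemma is essentially from~\cite{CPR11}. We include a proof because we need the explicit listing.

\begin{lemma}\label{lem:comp}
Under (R1), we can maintain the components of $S$ and their weights, with a pointer from each object to its component, in $\OOO(n)$ amortized time per phase. When a deletion splits a component, a largest piece keeps the old record and the other pieces are listed. The listed pieces have total weight $O(n\log n)$ per phase.
\end{lemma}

\begin{proof}
Partition $S$ by time of arrival into $O(\log n)$ sets using the logarithmic method~\cite{BS80}, and give each set an (R1) structure. Whenever a set is built, each of its objects queries that set and all older ones. For a canonical subset $\nu$, let $B_\nu$ be its surviving members, and let $A_\nu$ be the surviving objects whose queries returned $\nu$. Maintain an auxiliary graph in which $\nu$ is adjacent to all of $A_\nu\cup B_\nu$ if both sets are nonempty, and is isolated otherwise. Two objects are connected in this graph exactly when they are connected in $S$.

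The queries create $\OOO(n^{1-1/d})$ edges per object, amortized. Edges to $B_\nu$ are created only when $A_\nu$ becomes nonempty. This happens only between phases, for a total of $\OOO(n)$ edges each time. Edge deletions are charged to insertions. At the start of a phase we list all components in $\OO(n)$ time.

After an object is deleted, each piece of its component contains an endpoint of a removed auxiliary edge. We can thus identify the pieces, read their weights, and list all but a largest one. Whenever an object is listed, the weight of its component at least halves.
\end{proof}

\paragraph{The proxy graph.}
Fix a threshold $\Delta\le n/q$. A component of $S$ is \emph{small} if its weight is at most $\Delta$, and \emph{big} otherwise. The \emph{proxy graph} $H$ has a vertex for each recent object and each big component. It has an edge whenever a recent object meets another recent object or a big component. We keep $H$ in the structure of~\cite{HLT01}, allowing parallel edges, and we always charge the deletion of an edge to its insertion.

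It remains to represent in $H$ the connections that pass through small components. Roughly speaking, this is where the quadratic gap arises. Processing all pairs of objects within small components costs about $n\Delta$ per phase, which forces $\Delta<q$. Testing a recent object against the big components then costs $n/\Delta^{1/d}>n/q^{1/d}$, and $q$ itself is at most about $n^{1/d}$.

\section{New Idea: Keeping Small Components Across Phases}
\label{sec:keep}

We maintain a \emph{registry} of connected subsets of $S$, called \emph{clusters}. It starts each epoch empty and follows two rules.
\begin{enumerate}
\item When an object of a registered cluster is deleted, the cluster is \emph{retired}, that is, removed from the registry.
\item At the start of each phase and after each update, every small component of $S$ that is not in the registry is \emph{registered}, and the clusters contained in it are retired.
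\end{enumerate}
A registered cluster is \emph{live} if it is currently a component of $S$. A cluster absorbed into a big component stays registered, but it is not live. Every small component is a live cluster.

\begin{lemma}\label{lem:registry}
Two registered clusters never meet. The clusters registered during an epoch have total weight $O(n\Delta)$.
\end{lemma}

\begin{proof}
A registered cluster is a connected subset of $S$. So a new cluster, being a component of $S$, either contains it or does not meet it. In the former case the old cluster is retired. This proves the first statement.

Suppose that an object $s\in S\setminus C$ meets a registered cluster $C$. We claim that $s$ has never belonged to a cluster. When $C$ was registered it was a component of $S$, so $s$ entered $S$ later. If a component containing $s$ had been registered since then, it would have strictly contained $C$, and $C$ would have been retired. This proves the claim.

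Now consider the registration of a component $C'$. Suppose first that $C'$ contains a registered cluster $C$. Since $C'\ne C$ and $C'$ is connected, some $s\in C'\setminus C$ meets $C$. By the claim, $s$ is now joining a cluster for the first time. We charge the weight of $C'$, which is at most $\Delta$, to $s$. Each of the $O(n)$ objects of the epoch is charged in this way at most once.

Otherwise, no object of $C'$ is in a registered cluster, and we charge one unit to each of them. An object comes to be outside all registered clusters only by entering $S$ or through rule~1. Rule~1 affects at most $\Delta$ objects per deletion, so these charges also total $O(n\Delta)$.
\end{proof}

The rules are easy to implement with Lemma~\ref{lem:comp}. After a deletion, we also list the largest piece if it is small. A small component is already registered exactly when one of its objects points to a registered cluster of the same weight. Maintaining the registry and the live flags thus takes $\OOO(n)$ time per phase, with $O(n\log n)$ changes of flags.

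\paragraph{Blocks.}
We store the clusters in $O(\log n)$ static \emph{blocks}. Level $i$ holds at most one block, of weight at most $2^i$. To add the clusters registered at one moment, find the smallest $i$ such that they and the registered clusters in levels $0,\dots,i$ have total weight at most $2^i$. Rebuild all of these as the block of level $i$, and empty the lower levels. A retired cluster stays in its block, marked as retired, until the block is dissolved. The clusters of a block were all registered when it was built, so they are pairwise disjoint and have total weight $O(n)$.

If $i>0$, then by minimality the new clusters and those from lower levels weigh more than $2^{i-1}$. We charge the rebuilding to them. Each cluster moves up $O(\log n)$ times, so Lemma~\ref{lem:registry} gives
\begin{equation}\label{eq:blocks}
\text{total weight of the blocks built in an epoch}=\OO(n\Delta).
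\end{equation}
At most one block is built per update, and one at the start of each phase.

\paragraph{Linking through clusters.}
Each block will have a collection of \emph{groups}, which are fixed sets of its clusters. From each block, a recent object $u$ obtains a list $L(u)$ of groups and a list $E(u)$ of single clusters. Let $D(u)$ be the set of clusters that appear in $E(u)$ or in a group of $L(u)$. We require:
\begin{description}
\item[(D1)] $u$ meets every cluster in $D(u)$.
\item[(D2)] If two disjoint recent objects $u,v$ meet a cluster $C$ of the block, then $C\in D(u)\cap D(v)$.
\end{description}
We add to $H$ a vertex for each registered cluster and, for each block, the following edges:
\begin{description}
\item[(a)] $uC$, for each registered cluster $C\in E(u)$;
\item[(b)] $uv$, whenever some group in $L(u)$ contains a registered cluster of $D(v)$.
\end{description}

\begin{lemma}\label{lem:H}
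Two vertices of $H$ that are recent objects or big components are connected in $H$ if and only if they are connected in the intersection graph of $S\cup Q$.
\end{lemma}

\begin{proof}
Each vertex of $H$ stands for a connected set of current objects. By (D1), each edge joins two sets in the same component of the intersection graph.

Conversely, contract every component of $S$ in the intersection graph and take a path between the two vertices. A step that involves no small component is an edge of $H$. The other steps come in pairs $u,C,v$, where $u,v$ are recent and $C$ is a registered cluster. If $u$ meets $v$, then $uv$ is an edge. Otherwise $C\in D(u)\cap D(v)$ by (D2). If $C$ is in a group of $L(u)$ or of $L(v)$, there is an edge $uv$ of type~(b). If not, both $uC$ and $vC$ are edges of type~(a).
\end{proof}

To answer a query about an object in a small component $C$, it therefore suffices to find one recent object that meets $C$. If there is none, $C$ is a component of the whole intersection graph.

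\section{Closing the Quadratic Gap}
\label{sec:general}

Assume (R1) and (R2). We choose
\[ q=\lceil n^{1/(2d+1)}\rceil \qquad\text{and}\qquad \Delta=q^d, \]
and aim for update time $\OOO(n/q)=\OOO(q^{2d})$.

\paragraph{Big components.}
A big component is \emph{created} at the start of a phase, or when it is one of the pieces listed after a deletion. By Lemma~\ref{lem:comp}, those created in a phase have total weight $\OO(n)$. For one of weight $w$, we build an (R1) structure and a cursor for each recent object. Since $w>q^d$, we have $w^{1-1/d}<w/q$, so this takes $\OOO(w+qw^{1-1/d})=\OOO(w)$ time.

When a deletion splits a big component, the largest piece inherits the structure if it is still big. We delete the other objects from the structure and refresh the $q$ cursors. A new recent object queries all the structures in time $\OOO(\sum w/q)=\OOO(n/q)$. The edges at big components thus cost $\OOO(n)$ per phase.

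\paragraph{Blocks.}
For a block of weight $N$, build the (R2) structure on its objects with $r=q$. Each of its $\OOO(q^d)$ canonical subsets defines a group, namely the clusters that own an object of the subset. For each group, build a membership dictionary and an (R1) structure on \emph{all} the objects of its clusters. When a cluster is retired, delete its objects from these structures. All this takes $\OOO(Nq^d)$ time over the life of the block.

For a recent object $u$, query the (R2) structure. Let $L(u)$ consist of the $\OOO(1)$ groups of the returned canonical subsets, and let $E(u)$ consist of the owners of the returned single objects. Then $D(u)$ is exactly the set of clusters that meet $u$, so (D1) and (D2) hold.

For each ordered pair $(u,v)$ of recent objects and each group in $L(u)$, query $v$ in the (R1) structure of the group and keep a cursor. The cursors determine the edges of type~(b). We refresh them all after every update, in $\OOO(q^2)$ time.

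\paragraph{Update time.}
Adding one recent object to a block takes $\OOO(N/q+qN^{1-1/d})$ time, including all pairs that involve it. This is $\OOO(n/q)$, since $q^2=O(n^{1/d})$. Adding all recent objects to a new block takes $\OOO(q^2N)$ time, which is $\OOO(Nq^d)$ since $d\ge2$. By~\eqref{eq:blocks}, the blocks of an epoch cost $\OOO(n\Delta q^d)$, or $\OOO(q^{2d})$ per update. Everything else costs $\OOO(n)$ per phase.

\paragraph{Query.}
Suppose that a query object lies in a small component $C$. For each recent object $u$, we test whether $C\in D(u)$ by $\OOO(1)$ dictionary lookups. In $\OOO(q)$ time we either find a recent object meeting $C$ or learn that there is none. Lemma~\ref{lem:H} does the rest.

\begin{theorem}\label{thm:general}
For any class of objects satisfying (R1) and (R2) with parameter $d\ge2$, there is a dynamic connectivity data structure with $\OOO(n^{1/(2d+1)})$ query time and $\OOO(n^{1-1/(2d+1)})$ amortized update time. In particular, this holds, with expected update time, for semialgebraic objects of constant complexity described by $d$ real parameters.
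\end{theorem}

\section{Solving the Key Subproblem: Ordering Disjoint Curves}
\label{sec:key}

For constant query time, a recent object must mark all the clusters that it meets, and it cannot visit them one by one. This leads to the following subproblem.

\begin{subproblem}\label{sub}
Let $\calK$ be a family of pairwise disjoint connected plane straight-line graphs with $N\le n^{O(1)}$ edges in total. Compute a linear order of $\calK$ such that the graphs meeting a query polygon of constant size can be listed quickly as a small number of intervals.
\end{subproblem}

Polygons are simple and include their interiors, and queries are in general position with respect to $\calK$. The \emph{size} of a graph is its number of edges, which we assume is positive. ``With high probability'' means with probability at least $1-n^{-c}$ for any desired constant $c$. Let $t=\lceil N^{1/3}\rceil$. We use two known tools.

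\begin{fact}[partition trees~\cite{Mat92,AE99}]\label{fact:pt}
For $N$ segments or constant-size polygons in the plane, (R1) holds with $d=2$. Each object lies in $\OO(1)$ canonical subsets, and for every $x\ge1$ an answer has $\OOO(\sqrt{N/x})$ subsets of cardinality in $[x,2x)$. The same holds for finding the segments crossed by exactly one of two query segments. For $N$ points, there is a linear order in which the points in a query triangle form $\OOO(\sqrt N)$ intervals, which can be found in that much time.
\end{fact}

The relations in Fact~\ref{fact:pt} are Boolean combinations of $O(1)$ primal and dual halfplane conditions, so multi-level trees apply. The bound for each $x$ is the usual crossing bound at a given depth. It survives the addition of a level because $\sqrt{N/y}\cdot\sqrt{y/x}=\sqrt{N/x}$.

\begin{fact}[ray shooting~\cite{CPT96,GT97}]\label{fact:ray}
A connected plane straight-line graph can be maintained under insertions and deletions of vertices and edges that keep it connected, so that the first edge hit by a query ray can be found. Each operation takes $\OO(1)$ amortized time.
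\end{fact}

Call a family of disjoint connected plane graphs \emph{strung} on a segment $r$ if all of them meet $r$. Adding $r$ makes their union connected, and a query segment that does not overlap $r$ meets it at most once. By Fact~\ref{fact:ray}, we can thus preprocess a strung family in near-linear time and find the first member hit by a query segment in $\OO(1)$ time. We can also delete a member in time near-linear in its size, by removing its edges in an order that preserves connectivity.

If the family is ordered, we can store such a structure at each node of a balanced binary tree. We can then find the first or last member of a given range that meets a query segment, in $\OO(1)$ time. We call this \emph{ordered search}. It also applies to the sequence of edges of a walk, since every subwalk is connected.

\subsection{Test Segments}

For a segment $s$, let $X(s)$ be the set of edges of $\calK$ that it crosses. We first reduce the queries to a small test set, in the spirit of~\cite{Mat92}.

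\begin{lemma}\label{lem:test}
In $\OO(N)$ time we can compute a set $F$ of $\OO(N)$ \emph{test segments} with the following property. Any segment $s$ can be cut in $\OO(t)$ time into $\OO(1)$ pieces $s_i$, each assigned a test segment $f_i\in F$. With high probability, for all $s$ simultaneously, $X(s_i)$ and $X(f_i)$ differ in at most $N/t$ edges.
\end{lemma}

\begin{proof}
Sample $\Theta(t\log n)$ random edges. There are $N^{O(1)}$ distinct sets $X(s)$. By a union bound, with high probability any two segments that cross the same sampled edges have sets differing in at most $N/t$ edges.

Build the arrangement of the lines dual to the endpoints of the sampled edges. It has $\OO(t^2)$ cells. All lines in one cell cross the same sampled edges. They do so in the same order, because the edges have disjoint interiors. Choose one line per cell, and build a balanced binary tree on its sequence of crossings. For each node, put into $F$ a piece of the line that contains exactly the crossings below that node. Add one segment that crosses nothing. Then $|F|=\OO(t^3)$.

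Given $s$, locate the cell of its supporting line, perturbing $s$ slightly if necessary. The sampled edges that $s$ crosses are consecutive in the sequence of that cell, so they split into $\OO(1)$ nodes. Cut $s$ accordingly. Each piece crosses the same sampled edges as its test segment.
\end{proof}

We perturb the test segments symbolically so that they are in general position with respect to $\calK$ and to each other. In particular, no two of them cross on an edge of $\calK$.

\subsection{Anchors and Windows}

Suppose that each $K\in\calK$ gives each $f\in F$ a score $\varphi_K(f)\in\R\cup\{-\infty\}$. We say that $f$ \emph{beats} a set $R\subseteq F$ at $K$ if $\varphi_K(f)>\varphi_K(r)$ for all $r\in R$. The next lemma is an algorithmic relative of approximately stable committees~\cite{JMW20}.

\begin{lemma}\label{lem:committee}
Suppose that a score can be evaluated in $\OO(1)$ time. In $\OO(N^{4/3})$ time we can compute a nonempty set $R\subseteq F$ of $\OO(t)$ segments such that, with high probability, for every $f\in F$ the graphs at which $f$ beats $R$ have total size at most $4N/t$.
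\end{lemma}

\begin{proof}
Let $b(f)$ be the total size of the graphs at which $f$ beats the current $R$. It can only decrease as $R$ grows. Start with $R=\emptyset$ and $B=F$, and perform $\Theta(\log n)$ rounds, stopping early if $B$ is empty.

In a round, add to $R$ a sequence of $8t$ independent uniform samples from $B$, and update the maximum score over $R$ of every graph. Let $f$ be one more uniform sample from $B$. By symmetry, it beats the $8t$ samples at a given $K$ with probability at most $1/(8t+1)$. By Markov's inequality, the expected fraction of $f\in B$ with $b(f)>N/t$ is at most $1/8$.

Next, draw $ct\log n$ graphs independently with probabilities proportional to their sizes, for a large constant $c$. Remove from $B$ every $f$ that beats $R$ at no more than $2c\log n$ of them. By Chernoff bounds, with high probability every $f$ with $b(f)\le N/t$ is removed, and every removed $f$ has $b(f)\le4N/t$.

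The expected cardinality of $B$ thus drops by a constant factor per round, and $B$ ends empty with high probability. A round takes $\OO(t(N+|F|))$ time.
\end{proof}

For each $K$, fix a walk $\gamma_K$ that traverses every edge twice, parameterized by time starting at $0$. We apply Lemma~\ref{lem:committee} twice, evaluating scores by ordered search on the walk.

\paragraph{First anchor.}
Let $\varphi_K(f)$ be the first time at which $\gamma_K$ visits $f$, or $-\infty$ if it never does. Lemma~\ref{lem:committee} gives a set $R_1$. If no segment of $R_1$ meets $K$, call $K$ \emph{unanchored}. Otherwise, let $r_K\in R_1$ have the highest score, and let $\beta_K$ be this score. Put $p_K=\gamma_K(\beta_K)$.

\paragraph{Second anchor.}
For an anchored $K$, let $\psi_K(f)$ be minus the last time in $[0,\beta_K]$ at which $\gamma_K$ visits $f$. The score is $-\infty$ if there is no such time or if $K$ is unanchored. Lemma~\ref{lem:committee} gives a set $R_2$. For an anchored $K$, let $r'_K\in R_1\cup R_2$ have the highest score, and write this score as $-\alpha_K$. It is finite, because $r_K$ is a candidate. The \emph{window} of $K$ is the connected set
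\[ W_K=\gamma_K([\alpha_K,\beta_K]). \]
An unanchored graph has an empty window. We call $K$ an \emph{exception} for $f$ if $f$ meets $K$ but not $W_K$.

\begin{lemma}\label{lem:exceptions}
With high probability, the exceptions for each $f\in F$ have total size $O(N/t)$.
\end{lemma}

\begin{proof}
Suppose that $f$ meets $K$, and that at $K$ it beats neither $R_1$ under $\varphi$ nor $R_2$ under $\psi$. The first condition shows that $K$ is anchored and that $\gamma_K$ visits $f$ during $[0,\beta_K]$. The second shows that the last such visit is at time $\alpha_K$ or later. So $f$ meets $W_K$. Now apply the two bounds from Lemma~\ref{lem:committee}.
\end{proof}

If $r_K=r'_K$, the window is the single point $p_K$. Otherwise, by the choice of first and last visits, $W_K$ meets $r_K$ only at $p_K$, and meets $r'_K$ only at the different point $\gamma_K(\alpha_K)$. In that case choose a simple path in $W_K$ from $p_K$ to $\gamma_K(\alpha_K)$, and call it the \emph{spine} of $K$.

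\subsection{Bundles}

Partition the anchored graphs into \emph{bundles} according to the pair $(r_K,r'_K)$. When $r_K\neq r'_K$, subdivide further according to the side of the line through $r'_K$ that contains $p_K$, and the side of $r_K$ on which the spine starts. There are $\OO(t^2)$ bundles. Sort each bundle by the position of $p_K$ along its first anchor. A bundle is strung on that anchor, so it supports ordered search.

\begin{lemma}\label{lem:bundle}
A bundle can be preprocessed in near-linear time so that, given $f\in F$, we can find in $\OO(1)$ time $O(1)$ intervals of the bundle with the following properties. Every graph in these intervals meets $f$. Among the other graphs of the bundle that meet $f$, all but $O(1)$ are exceptions for $f$.
\end{lemma}

\begin{proof}
Let $r,r'$ be the anchors. If $f$ is one of them, return the whole bundle. Otherwise, if $r=r'$, then $f$ meets no window, and we return nothing. We also return nothing if the bundle has at most two members.

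In the remaining case, let $\sigma_1,\dots,\sigma_m$ be the spines in order, with indices taken modulo $m$. Their starting points lie on one side of the line through $r'$. So some sub-segment $\pi$ of $r$ contains these points in its interior and is disjoint from $r'$. On the sphere, the complement of $\pi\cup r'$ is an annulus. The spines are disjoint arcs joining its two boundaries, and they all leave $\pi$ on the same side. They therefore cut the annulus into cells $Z_1,\dots,Z_m$, where $Z_j$ lies between $\sigma_j$ and $\sigma_{j+1}$. Call a crossing of $\sigma_j$ \emph{positive} if it goes from $Z_{j-1}$ to $Z_j$, and \emph{negative} otherwise. The sign can be read from the direction of the spine edge that is crossed.

Cut $f$ at its intersections with $\pi$ and $r'$. This gives at most three pieces, each lying in the annulus. Consider one piece $g$, give it a direction, and let $Z_h$ be the cell in which it starts. At any moment as we move along $g$, the spines crossed so far are
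\[ \sigma_{h-y+1},\dots,\sigma_h \quad\text{and}\quad \sigma_{h+1},\dots,\sigma_{h+x} \]
for some $x,y\ge0$ with $x+y\le m$. Those in the left list were first crossed negatively, and those in the right list were first crossed positively. Indeed, while $x+y<m$, the current cell is one of $Z_{h-y},\dots,Z_{h+x}$. The only new spine that can be crossed is then $\sigma_{h+x+1}$, positively, or $\sigma_{h-y}$, negatively.

Ray shooting in the strung family of spines finds the first spine crossed by $g$, if any. Together with the sign of the crossing, this determines $h$. In the sequence $\sigma_{h+1},\dots,\sigma_{h+m}$, the spines first crossed positively form a prefix, and those first crossed negatively form a suffix. Binary search, with one ray shot at a single spine per step, therefore finds the final values of $x$ and $y$. We return the corresponding intervals, for each of the three pieces.

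Finally, suppose that $g$ meets a window $W_K$ but not its spine $\sigma_j$. The window is connected, avoids the other spines, and meets $\pi\cup r'$ only at the ends of $\sigma_j$. Hence $W_K\setminus\sigma_j$ lies in $Z_{j-1}\cup Z_j$. Since $g$ visits only $Z_{h-y},\dots,Z_{h+x}$, we have $j=h-y$ or $j=h+x+1$. So there are at most two such graphs per piece.
\end{proof}

\subsection{The Order}

For each unanchored graph $K$, let $p_K$ be any of its vertices, and order these graphs by applying Fact~\ref{fact:pt} to the points $p_K$. The order of $\calK$ consists of the bundles, one after another, followed by the unanchored graphs.

\begin{theorem}\label{thm:order}
Subproblem~\ref{sub} can be solved with $\OOO(N^{4/3})$ preprocessing time, so that a query returns $\OOO(N^{2/3})$ intervals in $\OOO(N^{2/3})$ time. The answers are always correct. With high probability, the bounds hold for all queries simultaneously.
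\end{theorem}

\begin{proof}
The preprocessing time follows from Lemmas~\ref{lem:test} and~\ref{lem:committee} and Facts~\ref{fact:pt} and~\ref{fact:ray}. We treat three kinds of queries in turn.

\emph{A test segment $f$.} In each bundle, take the intervals from Lemma~\ref{lem:bundle}. Use ordered search in the $O(1)$ remaining ranges to list the other graphs that meet $f$. By Lemma~\ref{lem:exceptions}, this takes $\OO(t^2+N/t)$ time over all bundles. The unanchored graphs that meet $f$ are exceptions, so they have $O(N/t)$ edges in total. We find them in $\OOO(\sqrt N+N/t)$ time with a partition tree on the edges of the unanchored graphs.

\emph{An arbitrary segment $s$.} Apply Lemma~\ref{lem:test}. For each piece $s_i$, compute the intervals for $f_i$. Then report the at most $N/t$ edges crossed by exactly one of $s_i$ and $f_i$, using Fact~\ref{fact:pt}. Only the owners of these edges can behave differently for $s_i$ and $f_i$. Test each owner against $s_i$ by ray shooting, and correct the list of intervals. Take the union over $i$.

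\emph{A polygon $u$.} A graph $K$ meets $u$ if and only if it meets an edge of $u$ or $p_K\in u$. In each bundle, the points $p_K$ are sorted along a segment, so those in $u$ form $O(1)$ intervals, which we find by binary search. Among the unanchored graphs they form $\OOO(\sqrt N)$ intervals, by Fact~\ref{fact:pt}.

The total is $\OOO(t^2+N/t+\sqrt N)=\OOO(N^{2/3})$. Randomness affects only the number of exceptions and of reported edges.
\end{proof}

The exponent $2/3$ cannot be improved. For each $(i,j,k)\in\{1,\dots,t\}^3$, take a vertical segment with its own $x$-coordinate in $(i,i+1)$, running from height $-j-\frac12$ to height $k+\frac12$. Any two of these $t^3$ segments are distinguished by one of $3t$ horizontal queries. So in any order, one of these queries needs $\Omega(t^2)$ intervals.

\section{Dynamic Connectivity for Segments and Polygons}
\label{sec:plane}

The objects are now segments or simple polygons with $O(1)$ vertices. Inflating each inserted object by its own generic infinitesimal amount changes no intersection. We may therefore assume that all objects, past and present, are polygons in general position. We choose
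\[ q=\Delta=\lceil n^{1/3}\rceil. \]

A connected set $C$ of objects may have a quadratic number of crossings, so we work with its \emph{outline} $\partial C$. This is the boundary of the unbounded face in the arrangement of the edges of its objects. It is a connected plane graph with $\OO(|C|)$ edges, and it can be computed in $\OO(|C|)$ time~\cite{EGS90}.

Consider a static family of pairwise disjoint connected sets, of total weight $N$. Among the members that meet an object $u$, let $\out(u)$ be one whose leftmost point is leftmost. (If $u$ meets no member, we ignore $\out(u)$.) We can find it in $\OOO(\sqrt N)$ time, by storing the best candidate with each canonical subset of Fact~\ref{fact:pt}.

\begin{lemma}\label{lem:outline}
Let $C$ be a member of the family.
\begin{enumerate}
\item If $u$ meets $C$ but not $\partial C$, then $C=\out(u)$.
\item If $u$ meets $\partial C$ but no edge of $u$ does, then $u$ contains $C$.
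\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat C$ be the complement of the unbounded face. In the first case, $u$ is connected and avoids $\partial C$, so it lies in the interior of $\hat C$. Any other member that meets $u$ is also connected and avoids $\partial C$, so it lies in the interior of $\hat C$ too. But the leftmost point of $\hat C$ belongs to $C$. In the second case, the connected set $\partial C$ lies in $u$. Since $u$ is a simple polygon, it contains $\hat C$.
\end{proof}

\subsection{Linking Through Clusters}

For a block of weight $N$, apply Fact~\ref{fact:pt} to the edges of the outlines of its clusters. A canonical subset is \emph{large} if it has at least $q$ edges. Each large subset defines a group, namely the clusters that own one of its edges. We keep a membership dictionary for each group.

For a recent object $u$, query with each edge of $u$. Let $L(u)$ consist of the groups of the large subsets returned. Let $E(u)$ consist of $\out(u)$ and the owners of the edges in the other subsets returned. Summing the bounds of Fact~\ref{fact:pt} over powers of two gives
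\[ |L(u)|=\OOO(\sqrt{N/q}) \qquad\text{and}\qquad |E(u)|=\OOO(\sqrt{Nq}). \]
The set $D(u)$ consists of $\out(u)$ and the clusters whose outlines are crossed by an edge of $u$. Thus (D1) holds. For (D2), suppose that $u$ meets $C\notin D(u)$. By Lemma~\ref{lem:outline}, $u$ contains $C$, so every object that meets $C$ also meets $u$.

When a large subset is first returned, the query edge crosses all of its edges. The outlines of the registered clusters in its group are therefore strung on that edge, and we build a ray-shooting structure for them at that moment. When a cluster is retired, we delete its outline from every such structure. Each of the $\OO(N)$ outline edges lies in $\OO(1)$ canonical subsets, and contributes to each an outline with $\OO(q)$ edges. So these structures cost $\OO(Nq)$ time over the life of the block.

We can now test in $\OO(1)$ time whether a group contains a registered cluster of $D(v)$. We shoot along the edges of $v$, and we look up $\out(v)$ in the dictionary. (If the group is strung on an edge of $v$ itself, the test just asks whether it still has a registered cluster.)

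For each ordered pair $(u,v)$, keep a cursor at the first group of $L(u)$ that passes this test. A group that fails the test fails it forever, so the cursor only moves forward. Its total movement takes $\OOO(\sqrt{N/q})$ time, which we pay in advance. The cursors determine the edges of type~(b). We refresh them all after every update, in $\OO(q^2)$ time.

Altogether, linking one recent object to the block takes $\OOO(\sqrt{Nq}+q)$ time, including all pairs that involve it.

\subsection{Marking the Clusters That Are Met}

Apply Theorem~\ref{thm:order} to the outlines of the clusters of each block. By Lemma~\ref{lem:outline}, the clusters that meet $u$ are $\out(u)$ and those whose outlines meet $u$. They therefore form $\OOO(N^{2/3})$ intervals.

Build a tree of degree $\lceil n^\eps\rceil$ and constant depth over the order. Split each interval for $u$ into $O(n^\eps)$ nodes, and add $u$ to a doubly linked list at each of these nodes. We undo this when $u$ leaves $Q$. Given a cluster, we can now find a recent object that meets it, or learn that there is none, by inspecting the $O(1)$ ancestors of its leaf.

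Each node also has a value. The value is $0$ if the list at the node is nonempty. Otherwise it is the sum of the values of the children or, at a leaf, $1$ for a live cluster and $0$ for any other. We store the sum of the children separately, so a change to a list or to a live flag propagates in $O(1)$ time. The value of the root is the number of live clusters of the block that meet no recent object.

\subsection{Big Components}

The big components created at one moment, either at the start of a phase or by one deletion, form a \emph{batch}. A phase has at most $q+1$ batches, of total weight $W=\OO(n)$. For each batch we build the static structure for $\out(\cdot)$. For each of its components, we build a ray-shooting structure on the outline and an (R1) structure on the objects. This takes $\OOO(W)$ time per phase.

A big component is \emph{intact} until one of its objects is deleted. Its largest piece, if still big, then inherits the (R1) structure and is called \emph{damaged}. There are at most $q$ damaged components in a phase. For these we keep a cursor for each recent object, as in Section~\ref{sec:general}.

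\paragraph{A new recent object.}
For each of the $O(n/q)$ intact components, we test in $\OO(1)$ time whether $u$ meets the outline. This requires ray shooting along the edges of $u$, and testing whether $u$ contains one vertex of the outline. By Lemma~\ref{lem:outline}, any other intact component that meets $u$ is $\out(u)$ in its batch. We compute $\out(u)$ in every batch, and we query the (R1) structure of every damaged component. By the Cauchy--Schwarz inequality, these two steps take $\OOO(\sqrt{qW})=\OOO(n^{2/3})$ time.

\paragraph{A deletion.}
Suppose that a deletion creates a batch of weight $w$. We test all recent objects against the batch in the same way, in time $\OOO(q(w/q+\sqrt w))=\OOO(w+q^2)$. If a component of weight $w'$ becomes damaged, creating its cursors takes $\OOO(q\sqrt{w'})=\OOO(w'+q^2)$ time. This happens at most once per component. We also remove the deleted object and the other pieces from the inherited structure, and refresh its cursors.

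In total, the edges at big components cost $\OOO(W+q^3+qn^{2/3})=\OOO(n)$ per phase.

\subsection{Putting It Together}

\paragraph{Query.}
After every update, we label each recent object and each big component with the identifier of its component in $H$. This takes $\OO(q+n/q)$ time. A small component takes the label of any recent object that meets it, and we can find such an object in $O(1)$ time. If there is none, it has a label of its own. By Lemma~\ref{lem:H}, two objects are connected exactly when their labels agree.

The number of components of the intersection graph is the number of distinct labels of recent objects and big components, plus the values of the $O(\log n)$ roots. We recompute it after every update.

\paragraph{Update time.}
Adding a recent object to a block of weight $N=O(n)$ takes time
\[ \OOO(N^{2/3}+\sqrt{Nq}+q)=\OOO(n^{2/3}), \]
and this also pays for its removal. Building a block takes $\OOO(N^{4/3}+Nq)=\OOO(Nq)$ time, including all later retirements. Adding the at most $q$ recent objects to a new block takes $\OOO(Nq+q^2)$ time. By~\eqref{eq:blocks}, the blocks of an epoch cost $\OOO(nq^2)$, which is $\OOO(n^{2/3})$ per update. Refreshing cursors and labels costs $\OO(n^{2/3})$ per update. The components of $S$, the registry, the live flags, and the big components cost $\OOO(n)$ per phase, which is again $\OOO(n^{2/3})$ per update.

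If the sampling for a block fails, its operations still take polynomial time, so such failures contribute negligibly to the expectation. Since Theorem~\ref{thm:order} holds for all queries at once, the updates may be chosen adaptively.

\begin{theorem}\label{thm:plane}
For $n$ line segments or simple polygons with $O(1)$ vertices in $\R^2$, there is a dynamic connectivity data structure with $O(1)$ worst-case query time and $\OOO(n^{2/3})$ expected amortized update time. It also maintains the number of connected components, and its answers are always correct.
\end{theorem}

\end{document}
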